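# Atom-molecule oscillations in boson-fermion mixtures with any number of dissociations

Claude

*Autonomous unpublished manuscript*

## Abstract

A fermionic atom in an ideal Bose condensate is followed after a sudden switch of the magnetic field to an interspecies Feshbach resonance. Wouters, Tempere and Devreese treated this problem with at most one boson outside the condensate. We remove that restriction and prove asymptotically exact formulas for a narrow resonance of zero range, for all masses, detunings and initial momenta. The omitted processes contribute at leading order. They multiply the damping rate of the atom-molecule oscillations by a factor that we give in closed form, equal to 0.59 for $^{40}$K-$^{87}$Rb on resonance. They also return the fast fermions to the Fermi sphere, so that the final fraction of slow atoms is the square root of the one-boson value.

## I. Introduction

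A Feshbach resonance couples a pair of cold atoms to a molecular state of tunable energy. When one of the atoms comes from a Bose condensate, the conversion is coherent, and a fermion can oscillate between its atomic and molecular forms. Hybrid states created in this way by a condensate have recently been seen spectroscopically [2]. The oscillation is damped because the molecule can also release its boson outside the condensate.

Wouters, Tempere and Devreese [1] calculated this dynamics with a wave function containing at most one such boson. They found damped oscillations and a remaining core of "slow" fermions, meaning fermions inside the Fermi sphere. They argued that further dissociations matter little at weak coupling, and that "fast" fermions are unlikely to become slow again. Later treatments of the Bose polaron use resummed diagrams [3], two-boson or coherent trial states [4,5], or a mean-field factorization [6]. The quench is exactly solvable for a static impurity in a single-channel model [7], whereas the two-channel model is interacting even for a static impurity [8]. The work closest to ours is that of Casteels and Wouters [9], who obtained the shifts and lifetimes of the two dressed branches at a narrow resonance in perturbation theory. Relaxation has been described with Born-Markov and Weisskopf-Wigner approximations [10,11].

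Such kinetic descriptions have been proved for systems with finitely many levels [12], for a heavy lattice particle [13], and by Erdős for an electron coupled to thermal phonons [14]. The last result assumes a single band, a smooth and rapidly decaying coupling, and a uniformly convex electron-plus-phonon energy. The present model has two bands and a contact coupling, and convexity fails at large positive detuning.

In this work we derive the narrow-resonance limit directly from the Schrödinger equation, with recoil, with any number of bosons, and with the momentum cutoff removed. To our knowledge this is the first controlled solution of the quench up to and including the damping time. The golden-rule rates that appear are of the type considered in Ref. [9]. What is new is the proof that they govern the full dynamics, together with the consequences that we draw in closed form.

Section II contains the derivation and ends with the main result, Eqs. (29) and (30). In Sec. III we evaluate it, compare it with Ref. [1], and apply it to $^{40}$K-$^{87}$Rb.

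## II. Description of the dynamics

### A. Hamiltonian and dressed states

We use the homogeneous Hamiltonian, Eq. (4), of Ref. [1]. It contains one fermion, ideal bosons, and a condensate of fixed density $n_b$. Let $g_m$ be the atom-molecule coupling and $m_r$ the reduced mass. We set $\hbar=1$ and measure energies in units of $g_m\sqrt{n_b}$ and momenta in units of $(2m_rg_m\sqrt{n_b})^{1/2}$. With $\alpha=m_b/(m_f+m_b)$ and $\beta=1-\alpha$, the Hamiltonian at total momentum $\mathbf P$ is

$$
\begin{aligned}
H&=H_0+\lambda\big(|m\rangle\langle f|\,a+|f\rangle\langle m|\,a^\dagger\big)+4\pi K\lambda^2|m\rangle\langle m|,\\
H_0&=H_b+h(p),\qquad h(p)=\begin{pmatrix}\alpha p^2&1\\1&\nu+\alpha\beta p^2\end{pmatrix}.
\end{aligned}\tag{1}
$$

Here $|f\rangle$ and $|m\rangle$ denote the atom and the molecule, and $a=\int_{k<K}a_{\mathbf k}\,d^3k$. The boson energy is $H_b=\int\beta k^2a^\dagger_{\mathbf k}a_{\mathbf k}\,d^3k$, and the fermion momentum is $\mathbf p=\mathbf P-\int\mathbf k\,a^\dagger_{\mathbf k}a_{\mathbf k}\,d^3k$. The last term of $H$ is the usual renormalization, which makes $\nu$ the physical detuning. For finite $K$ the coupling is infinitesimally bounded relative to $H_0$, so $H$ is self-adjoint.

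In terms of $\tilde m=g_mm_r/n_b^{1/6}$ of Ref. [1], or of the resonance length $R^*=\pi/(m_rg_m)^2$,

$$
2\pi^2\lambda^2=\frac{(2\tilde m)^{3/2}}{4\pi}=(4\pi n_bR^{*3})^{-1/4}.\tag{2}
$$

Throughout, $o(1)$ and limits not otherwise specified refer to $\lambda\to0$ and $K\to\infty$ at fixed $\alpha,\nu,P$. No relation between $\lambda$ and $K$ is assumed, so the cutoff may be removed first. The initial state is $|f\rangle|0\rangle$, where $|0\rangle$ has no noncondensed bosons.

With $\nu_p=\nu-\alpha^2p^2$, the eigenvalues and real eigenvectors $u_\pm=(c_\pm,d_\pm)$ of $h(p)$ obey

$$
\varepsilon_\pm=\alpha p^2+\frac{\nu_p\pm\Delta}{2},\qquad \Delta=\sqrt{\nu_p^2+4},\qquad c_\pm^2=d_\mp^2=\frac12\Big(1\mp\frac{\nu_p}{\Delta}\Big).\tag{3}
$$

We write $\Pi_\pm$ for the projectors on these branches. The Hellmann-Feynman theorem gives

$$
\alpha\beta\le d\varepsilon_\pm/d(p^2)\le\alpha.\tag{4}
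$$

For a function $b(r,p)$ of the branch $r=\pm$ and of $p=|\mathbf p|$, define

$$
(Wb)(r,p)=2\pi d_r(p)^2\sum_{r'}\int d^3q\;c_{r'}(q)^2\,\delta\big(\varepsilon_r(p)-\varepsilon_{r'}(q)-\beta|\mathbf p-\mathbf q|^2\big)\,b(r',q).\tag{5}
$$

Put $\Gamma=W1$ and $\mathcal L=W-\Gamma$. Then $\mathcal L$ generates a jump process in which the energy $\varepsilon_r(p)$ never increases. For $p\neq0$ the angular integral gives

$$
(Wb)(r,p)=\frac{2\pi^2d_r(p)^2}{\beta p}\sum_{r'}\int q\,c_{r'}(q)^2\,b(r',q)\,dq,\tag{6}
$$

where $q$ is restricted by $\beta(p-q)^2\le\varepsilon_r(p)-\varepsilon_{r'}(q)\le\beta(p+q)^2$.

### B. The propagator

Fix $T>0$, and put $\eta=\lambda^2/T$ and $\Lambda=\varepsilon_+(P)+1$. Complex energies $\zeta$ will have $\operatorname{Im}\zeta=\eta$ and $\operatorname{Re}\zeta\le\Lambda$. Constants $C$ may depend on $T,\alpha,\nu,P$ and on test functions, but not on $\lambda,K,p,\zeta$ or the boson number. Define

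$$
G_0=(\zeta-h(p))^{-1},\qquad w=\|G_0\|,\qquad \xi=1+p^2+|\operatorname{Re}\zeta|,
$$

$$
F^\sharp(p,\zeta)=\int_{k<K}F(\mathbf p-\mathbf k,\zeta-\beta k^2)\,d^3k .
$$

Note that $\xi(\mathbf p-\mathbf k,\zeta-\beta k^2)\ge(\xi+k^2)/C$. Let $0\le\chi(q)\le1$ be smooth, radial, compactly supported, and equal to 1 where $\varepsilon_-(q)\le\Lambda+1$. Then $w\le C/\xi$ wherever $\chi\ne1$, and also wherever $\xi$ is large.

**Dispersion.** Let $\varphi$ be smooth, radial and compactly supported, and let $\omega=\varepsilon_s+\theta q^2$ with $\theta\in\{0,\beta\}$. There is a $\delta>0$ such that

$$
\sup_{\mathbf x}\Big|\int\varphi(q)\,e^{i\mathbf q\cdot\mathbf x-it\omega(q)}d^3q\Big|\le C(1+|t|)^{-1-\delta}.\tag{7}
$$

To prove this, split $\varphi$ into a part near $q=0$ and a part away from it. Near $q=0$ the Hessian of $\omega$ is positive definite by (4), and stationary phase gives $O(|t|^{-3/2})$ uniformly in $\mathbf x$ [15].

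Away from the origin, $\omega'$ is bounded below. For $|\mathbf x|\le|t|/C$, integration by parts therefore gives $O(t^{-2})$. For larger $|\mathbf x|$ the integral equals $4\pi|\mathbf x|^{-1}\int q\varphi\sin(q|\mathbf x|)e^{-it\omega}dq$. The analytic function $\omega''$ has finitely many zeros on the support, each of finite order. Van der Corput's lemma [15] bounds an oscillatory integral by $C|t|^{-1/j}$ on an interval where the $j$th derivative of the phase, $j\ge2$, stays away from zero. This supplies the additional factor $|t|^{-\delta}$.

**Energy shells.** The density

$$
\rho_s[\varphi](p,E)=\int\varphi(q)\,\delta\big(E-\varepsilon_s(q)-\beta|\mathbf p-\mathbf q|^2\big)\,d^3q\tag{8}
$$

has an integrable Fourier transform in $E$, by (7). It is therefore bounded and jointly continuous. Positivity gives $|\rho_s[\varphi]|\le C\sup|\varphi|$ for $\varphi$ supported in a fixed ball, so the same holds for continuous $\varphi$. In particular, $W$ maps continuous functions to continuous functions. Splitting the integrands with $\chi$, we obtain

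$$
(w^2)^\sharp\le C/\eta,\qquad (w/\xi)^\sharp\le C\ln(1/\lambda).\tag{9}
$$

Next let $\varphi(q,v)$ be continuous, radial and compactly supported in $q$, and bounded by $C/(1+v^2)$. Then, locally uniformly in $p$ and $E$,

$$
\frac1\eta\int\varphi\Big(q,\frac{E-\varepsilon_s(q)-\beta|\mathbf p-\mathbf q|^2}{\eta}\Big)d^3q\to\int\rho_s[\varphi(\cdot,v)](p,E)\,dv.\tag{10}
$$

For a product $\varphi_1(q)\varphi_2(v)$ the left side is $\int\varphi_2(v)\rho_s[\varphi_1](p,E-\eta v)\,dv$, and (10) follows from continuity. In the general case, approximate $(1+v^2)^{3/4}\varphi$ uniformly by sums of products.

**Self-energy.** Let $\Sigma_K=(G_{0,ff})^\sharp+4\pi K$ and $\gamma=-\operatorname{Im}\Sigma_K$. Then

$$
0\le\gamma\le C,\qquad|\Sigma_K|\le C\xi^{1/2},\qquad \Sigma_K\to\Sigma,\tag{11}
$$

where the convergence is uniform for bounded $\xi$, and $\Sigma$ is continuous up to the real axis.

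The first bound follows from (9). For the other two statements, write $G_{0,ff}=\sum_sc_s^2/(\zeta-\varepsilon_s)$. For bounded $\xi$ and large $K$, the part of the integral weighted by $\chi$ is a time integral of expressions (7). It is thus bounded and continuous up to the real axis. The remaining integrand, or the whole integrand when $\xi$ is large, is at most $C/(\xi+k^2)$. For $k^2\ge C\xi$ it equals

$$
-\frac1{k^2}-\frac{2\alpha\,\mathbf p\cdot\mathbf k}{k^4}+O\Big(\frac{\xi}{k^4}\Big).
$$

The first term cancels against $4\pi K=\int_{k<K}d^3k/k^2$, and the second is odd in $\mathbf k$. This proves (11).

The argument works for any $\Lambda$. The on-shell values

$$
\sigma_s(p)=d_s(p)^2\,\Sigma(p,\varepsilon_s(p)+i0),\qquad -2\operatorname{Im}\sigma_s(p)=\Gamma(s,p),\tag{12}
$$

are therefore continuous for all $p$.

**Damped propagator.** Define $G=(\zeta-h(p)-\lambda^2\Sigma_K|m\rangle\langle m|)^{-1}$. Since $\gamma\ge0$, we have $\|G\|\le1/\eta$. For large $\xi$, inverting the matrix gives $\|G\|\le C/\xi$ and $|G_{mf}|,|G_{0,fm}|\le C/\xi^2$. Hence $\lambda^2|\Sigma_K|\,\|G\|\le C$ everywhere, and $G=G_0+\lambda^2\Sigma_KG_0|m\rangle\langle m|G$ yields

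$$
\|\Pi_sG\|\le\frac{C}{|\zeta-\varepsilon_s|},\qquad |G_{mf}|\le\frac{Cw}{\xi},\qquad|G_{ff}-G_{0,ff}|\le C\lambda^2w^2.\tag{13}
$$

Suppose that $|\operatorname{Re}\zeta-\varepsilon_s|\le\lambda$. In the dressed basis, the $ss$ entry of $G^{-1}$ is $\zeta-\varepsilon_s-\lambda^2\sigma_s+o(\lambda^2)$. The off-diagonal entries are $O(\lambda^2)$, and the other diagonal entry has modulus at least 1. Uniformly in this region, therefore,

$$
G=\frac{\Pi_s}{\zeta-\varepsilon_s-\lambda^2\sigma_s}+o(w).\tag{14}
$$

Let $B=\sum_rb(r,p)\Pi_r$, with $b$ bounded and continuous. We claim that

$$
(G_{ff}-G_{0,ff})^\sharp\to0,\tag{15}
$$

$$
\lambda^2\big((G^\dagger BG)_{ff}\big)^\sharp-2\pi\sum_r\rho_r\Big[\frac{\chi\,c_r^2\,b(r,\cdot)}{2/T+\Gamma(r,\cdot)}\Big](p,\operatorname{Re}\zeta)\to0.\tag{16}
$$

The limit (15) is uniform in $p$ and $\zeta$, and (16) is uniform for bounded $\xi$.

Both integrands are at most $C\lambda^2w^2$. Points further than $\lambda$ in energy from the two shells thus contribute $O(\lambda)$, and for large $\xi$ there are no other points. Near shell $r$, let $\eta v$ be the energy mismatch. By (14), the two integrands are, up to $o(\lambda^2w^2)$,

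$$
\frac{T}{\eta}\,\frac{c_r^2\sigma_r}{(v+i)(v+i-T\sigma_r)}\qquad\text{and}\qquad\frac T\eta\,\frac{c_r^2\,b}{|v+i-T\sigma_r|^2}.
$$

Now apply (10). The first $v$ integral vanishes because both poles lie below the real axis. For the second, $\int|v+i-T\sigma_r|^{-2}dv=\pi/(1+T\Gamma/2)$, which gives (16).

### C. Exchange of bosons

At total energy $z$, a function $F(p,\zeta)$ acts on $n$-boson states by multiplication, with $\mathbf p=\mathbf P-\sum_j\mathbf k_j$ and $\zeta=z-\beta\sum_jk_j^2$. Bose symmetry gives

$$
aFa^\dagger=F^\sharp+X_F.\tag{17}
$$

The exchange operator $X_F$ is a sum of $n$ terms, in each of which an earlier boson is absorbed. The first is

$$
u\mapsto 1_{k_1<K}\int_{k<K}F(\mathbf p-\mathbf k,\zeta-\beta k^2)\,u(\mathbf k,\mathbf k_2,\dots,\mathbf k_n)\,d^3k .
$$

Let $\|u\|_*$ be the $L^2$ norm of $\int|u|\,d^3k_1$ in the variables $\mathbf k_2,\dots,\mathbf k_n$. Suppose that $F=G_{ff}$, or that $|F|\le C\lambda^2w^2$. Then for symmetric $u$ and every $L\ge1$,

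$$
\|X_Fu\|\le Cn\big(L\|u\|_*+L^{-\delta}\|u\|\big).\tag{18}
$$

It suffices to bound the first term at fixed $\mathbf k_2,\dots,\mathbf k_n$. Its kernel is $F$ evaluated at $\mathbf q=\mathbf Q-\mathbf k_1-\mathbf k$ and $\zeta'=z'-\beta k_1^2-\beta k^2$, with $\mathbf Q$ and $z'$ fixed. The cutoffs can only reduce the norm. We consider three kinds of kernel.

1. If $|F|\le C/\xi$, the kernel is at most $C/(1+k_1^2)$. Its $L^2$ norm in $\mathbf k_1$ is bounded, so this kernel contributes at most $C\|u\|_*$.

2. If $F=\varphi(q)/(\zeta'-\varepsilon_s(q))$ with $\varphi$ as in (7), write $F=-i\int_0^\infty\varphi\,e^{it(\zeta'-\varepsilon_s)}dt$. The part $t\le L$ is at most $L|\varphi(q)|$ and contributes at most $CL\|u\|_*$. For each $t>L$ the operator is a convolution with $\varphi e^{-it\varepsilon_s}$, combined with a reflection and with factors of modulus at most 1. By (7) its norm is at most $Ct^{-1-\delta}$, and these times contribute at most $CL^{-\delta}\|u\|$.

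3. The positive kernel $\chi\eta/|\zeta'-\varepsilon_s|^2$ is minus the imaginary part of a kernel of the second kind. It obeys the same bound, and so does any kernel that it dominates.

Now $\lambda^2w^2\le C\sum_s\chi\eta/|\zeta'-\varepsilon_s|^2+C/\xi$. Moreover,

$$
G_{ff}=\sum_s\frac{\chi c_s^2}{\zeta'-\varepsilon_s}+(1-\chi)G_{0,ff}+(G_{ff}-G_{0,ff}).
$$

Together with (13), this proves (18). The use of a dispersive bound for terms involving different pairs goes back to Iorio and O'Carroll [16].

### D. The wave function

Fix a branch $s$ and a real number $y$, and put $z=\varepsilon_s(P)+\eta(y+i)$. We approximate

$$
\Psi_s(y)=\eta(z-H)^{-1}u_s(P)|0\rangle
$$

by the sequence

$$
\Phi_0=\eta\,G\,u_s|0\rangle,\qquad\Phi_{n+1}=\lambda\,G|f\rangle\,a^\dagger\mu_n,\qquad\mu_n=\langle m|\Phi_n\rangle,\tag{19}
$$

for $n\le N=\lceil\ln^2\lambda\rceil$, with $\mu_{-1}=0$. This is a Weisskopf-Wigner version of the dressed-atom cascade [17]. As in Ref. [14], immediate reabsorptions are included in the propagator. We now bound all other processes at once, without expanding in diagrams.

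Apply the Cauchy-Schwarz inequality in $\mathbf k_1$, with weight $|G_{mf}|$, to $\mu_n=\lambda G_{mf}a^\dagger\mu_{n-1}$. Use also $|a^\dagger u|^2\le\sum_j|u(\text{omit }\mathbf k_j)|^2$. With (9) and (13), this gives

$$
\|\mu_n\|_*\le\lambda\sqrt n\,\sup|G_{mf}|^\sharp\,\|\mu_{n-1}\|\le C\sqrt n\,\lambda\ln(1/\lambda)\,\|\mu_{n-1}\|.\tag{20}
$$

Choose $L=\lambda^{-1/2}$ in (18). There is then an $\epsilon\to0$ such that, for all $n\le N$,

$$
\|X_F\mu_n\|\le\epsilon\,(\|\mu_n\|+\|\mu_{n-1}\|).\tag{21}
$$

Combining this with (15) and (17), and enlarging $\epsilon$, we find

$$
aG_{ff}a^\dagger\mu_n=(\Sigma_K-4\pi K)\mu_n+\mathcal E_n,\qquad\|\mathcal E_n\|\le\epsilon\,(\|\mu_n\|+\|\mu_{n-1}\|).\tag{22}
$$

**Decay in $n$.** Define $Q_n=\|\Phi_n\|^2+T\langle\mu_n,\gamma\mu_n\rangle$. The identity $-\operatorname{Im}G=G^\dagger(\eta+\lambda^2\gamma|m\rangle\langle m|)G$ gives

$$
Q_{n+1}=-T\operatorname{Im}\langle\mu_n,aG_{ff}a^\dagger\mu_n\rangle=T\langle\mu_n,\gamma\mu_n\rangle-T\operatorname{Im}\langle\mu_n,\mathcal E_n\rangle .
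$$

Since $\gamma$ is bounded, $T\langle\mu_n,\gamma\mu_n\rangle\le\vartheta_0Q_n$ for a constant $\vartheta_0<1$. Hence $Q_{n+1}\le\vartheta_0Q_n+2T\epsilon(Q_n+Q_{n-1})$, with $Q_{-1}=0$ and $Q_0\le C$. For small $\epsilon$, induction gives

$$
\|\Phi_n\|^2\le C\vartheta^n,\qquad\vartheta=(1+\vartheta_0)/2<1,\qquad n\le N.\tag{23}
$$

**The error.** Let $\Phi=\sum_{n\le N}\Phi_n-|m\rangle\mu_N$. Removing the last molecular component prevents the creation of a further boson, which keeps the error uniform in $K$. For $n\ge1$, Eq. (19) means that

$$
(z-H_0)\Phi_n=\lambda|f\rangle a^\dagger\mu_{n-1}+\lambda^2|m\rangle\Sigma_K\mu_n .
$$

For $n=0$ the first term on the right is replaced by $\eta u_s|0\rangle$. Inserting this and (22) sector by sector, we obtain

$$
(z-H)\Phi=\eta\,u_s|0\rangle-\lambda^2|m\rangle\sum_{n<N}\mathcal E_n+|f\rangle\mu_N-|m\rangle\langle f|\Phi_N\rangle .
$$

By (23), the last three terms have norm at most $C(\lambda^2\epsilon+\vartheta^{N/2})=o(\eta)$. Since $\|(z-H)^{-1}\|\le1/\eta$, it follows that

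$$
\|\Psi_s(y)-\Phi\|\to0.\tag{24}
$$

### E. Time evolution

**Concentration in energy.** Equation (14) gives $\Phi_0\to u_s|0\rangle/(y+i-T\sigma_s)$, with $\sigma_s=\sigma_s(P)$. For fixed $\ell>0$, let $\Theta$ be the projector on $|H_0-\varepsilon_s(P)|>\ell$. Then $\|\Theta G\|\le C/\xi$ by (13), so $\|\Theta\Phi_n\|^2\le Cn\lambda^2\|\mu_{n-1}\|^2$ for $n\ge1$. Consequently

$$
\Theta\Phi_n\to0\ \text{ for each }n,\qquad\Theta\Psi_s(y)\to0.\tag{25}
$$

**Populations.** With $F=\lambda^2(G^\dagger BG)_{ff}$ we have

$$
\langle\Phi_{n+1},B\Phi_{n+1}\rangle=\langle\mu_n,(F^\sharp+X_F)\mu_n\rangle .
$$

The exchange term vanishes by (21), and $F^\sharp$ is bounded by (9). By (25), $\Pi_r\Phi_n$ is concentrated in a compact set on which $\operatorname{Re}\zeta\to\varepsilon_r(p)$. These sets are disjoint for $r=\pm$, because $\Delta\ge2$. On set $r$ we may therefore replace $\mu_n$ by $d_r\langle u_r|\Phi_n\rangle$, and $F^\sharp$ by its limit (16) at $\operatorname{Re}\zeta=\varepsilon_r(p)$.

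The result is the expectation in $\Phi_n$ of the function $W[b/(2/T+\Gamma)]$. Only its values on the compact set $\varepsilon_r(p)\le\Lambda$ matter, so we may iterate:

$$
\langle\Phi_n,B\Phi_n\rangle\to\frac{\big([W(2/T+\Gamma)^{-1}]^n\,b\big)(s,P)}{|y+i-T\sigma_s|^2}.\tag{26}
$$

**Survival amplitude.** Let $\tau=\lambda^2t$ and $\psi_s(\tau)=e^{-i(H-\varepsilon_s(P))t}u_s|0\rangle$. We have shown that the overlap of $\Psi_s(y)$ with $u_s|0\rangle$ tends to $(y+i-T\sigma_s)^{-1}$, for all $y$ and $T$. This is convergence of the Stieltjes transform of the spectral measure of $(H-\varepsilon_s(P))/\lambda^2$. The measure therefore converges weakly to a Lorentzian, or to a point mass if $\Gamma(s,P)=0$. Locally uniformly in $\tau\ge0$,

$$
\langle\psi_s(0),\psi_s(\tau)\rangle\to e^{-i\sigma_s\tau}.\tag{27}
$$

By unitarity, $\|\psi_s(\tau+\tau')-\psi_s(\tau)\|=\|\psi_s(\tau')-\psi_s(0)\|$. Thus (27) makes the vectors $\psi_s(\tau)$ asymptotically equicontinuous in norm. For their bounded matrix elements, convergence of Laplace transforms then implies locally uniform convergence, by the Arzelà-Ascoli theorem and the uniqueness of the Laplace transform.

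**Inverting the transform.** The function $\|\Psi_s(y)\|^2=-\operatorname{Im}\langle\psi_s(0),\Psi_s(y)\rangle$ has integral $\pi$, and so does its pointwise limit. By Scheffé's lemma it converges in $L^1$, so our limits may be integrated over $y$. For bounded $O$, Plancherel's theorem gives

$$
\frac1\pi\int\langle\Psi_s,O\Psi_s\rangle\,dy=\frac2T\int_0^\infty e^{-2\tau/T}\langle\psi_s,O\psi_s\rangle\,d\tau.\tag{28}
$$

Take $O=B$, sum (26) over $n$ using (23), and integrate. The left side of (28) tends to

$$
\frac2T\sum_n\Big((2/T+\Gamma)^{-1}[W(2/T+\Gamma)^{-1}]^nb\Big)(s,P)=\frac2T\big((2/T-\mathcal L)^{-1}b\big)(s,P).
$$

Hence $\langle\psi_s,B\psi_s\rangle\to(e^{\tau\mathcal L}b)(s,P)$. The same argument in a single sector shows that $n$ bosons correspond to $n$ jumps. Taking $O=\Theta$ gives $\Theta\psi_s(\tau)\to0$.

**Interference terms.** The initial state is $\sum_sc_su_s|0\rangle$. Let $A(p)$ be a bounded, continuous, Hermitian $2\times2$ matrix, and consider $\langle\psi_s,\Pi_rA\Pi_{r'}\psi_{s'}\rangle$. Since $A$ commutes with $H_b$ and $\mathbf p$, concentration in energy restricts this term to

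$$
|\varepsilon_r(p)-\varepsilon_{r'}(p)-\varepsilon_s(P)+\varepsilon_{s'}(P)|\le2\ell .
$$

For $s=s'$ and small $\ell$, this forces $r=r'$. For $(s,s')=(+,-)$, it forces $(r,r')=(+,-)$ and $|\Delta(p)-\Delta(P)|\le2\ell$.

As $\ell\to0$, the last condition leaves at most two values of $p$. The process started at $(-,0)$ never jumps. If it starts at $(-,P)$ with $P\ne0$, then by (6) the distribution of $p$ has no point masses once a jump has occurred. By the Cauchy-Schwarz inequality, only the sector without bosons contributes to $\langle\psi_+,A\psi_-\rangle$. In that sector $\psi_s\to e^{-i\sigma_s\tau}u_s|0\rangle$, by (27) and concentration in energy. We have proved the following.

**Result.** *Fix any $0<\alpha<1$, $\nu$ and $P$, and let $\lambda\to0$ and $K\to\infty$ in any manner. Uniformly for $\tau=\lambda^2t$ in any interval $[0,\tau_0]$, the amplitudes of $e^{-iHt}|f\rangle|0\rangle$ on $|f\rangle|0\rangle$ and $|m\rangle|0\rangle$ are*

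$$
\begin{pmatrix}f(t)\\ m(t)\end{pmatrix}=\sum_{s=\pm}c_s\begin{pmatrix}c_s\\ d_s\end{pmatrix}e^{-i(\varepsilon_s+\lambda^2\sigma_s)t}+o(1).\tag{29}
$$

*For every observable $A$ as above, with $b_A(r,p)=\langle u_r|A|u_r\rangle$,*

$$
\langle A\rangle_t=\sum_{s=\pm}c_s^2\,(e^{\tau\mathcal L}b_A)(s,P)+2\operatorname{Re}\Big[c_+c_-\langle u_+|A|u_-\rangle\,e^{i\Delta t+i(\bar\sigma_+-\sigma_-)\tau}\Big]+o(1).\tag{30}
$$

*All coefficients in (29) and (30) are evaluated at momentum $P$.*

Both formulas may be averaged over $\mathbf P$ in a Fermi sphere, by dominated convergence.

## III. Results and discussion

### A. Atom-molecule oscillations

For a fermion at rest, the case treated in Ref. [1], the coefficients are elementary. Put $e_\pm=\varepsilon_\pm(0)=(\nu\pm\sqrt{\nu^2+4})/2$ and $\kappa=1-\alpha^2$. Using $e_s(e_s-\nu)=1$, we find

$$
G_{0,ff}(k,e_s-\beta k^2)+\frac1{k^2}=Y_s^2\Big[\frac1{k^2}-\frac1{k^2-e_s/Y_s^2}\Big],\qquad Y_s=\Big(1+\frac1{\kappa e_s^2}\Big)^{-1/2}.
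$$

Integration over $\mathbf k$ gives

$$
\sigma_s(0)=2\pi^2\,\frac{e_s^2}{1+e_s^2}\,Y_s\,\sqrt{-e_s-i0}.\tag{31}
$$

The oscillating term in (30) is thus proportional to $e^{-\Gamma_0t/2}\cos\Omega t$, with

$$
\Gamma_0=4\pi^2\lambda^2\,\frac{e_+^{5/2}}{1+e_+^2}\,Y_+,\qquad\Omega=\sqrt{\nu^2+4}-2\pi^2\lambda^2\,\frac{|e_-|^{5/2}}{1+e_-^2}\,Y_-.\tag{32}
$$

The one-boson amplitudes of Ref. [1] follow from our $G$ when $\Sigma$ is replaced by $2\pi^2\sqrt{-\zeta}$. Their narrow-resonance limit is therefore (29) and (32) with $Y_\pm=1$. Since $Y_\pm<1$ independently of $\lambda$, the relative error in the damping and in the frequency shift persists however narrow the resonance is. The reason is that the atom left by a dissociation is dressed by the condensate long before the next emission.

The factor $Y_+$ also corrects the density dependence. For $\nu\gg1$ it tends to 1, and $\Gamma_0$ is the decay rate of an isolated molecule. For $\nu\ll-1$, Eq. (32) becomes, in physical units,

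$$
\Gamma_0\simeq16\pi^2\sqrt\kappa\;\frac{\hbar}{m_r}\,n_b^2\,a_{\rm scatt}^{7/2}\,R^{*1/2},
$$

where $a_{\rm scatt}$ is the scattering length. This is a three-body recombination rate, with the dependence on $a_{\rm scatt}$ and $R^*$ that Petrov found for identical bosons [18]. The one-boson formula gives a rate proportional to $n_b^{3/2}$ instead.

### B. Return of the fast fermions

Let $U(r,p)=\varepsilon_r(p)-e_-\ge0$ be the excess energy, and let $D=-\mathcal LU\ge0$ be the rate at which it is lost. By (4), the restriction in (6) is satisfied whenever

$$
r'=r,\qquad 0\le p-q\le\min(\alpha,\beta/\alpha)\,(p+q).
$$

Such a jump releases an energy of at least $\alpha\beta(p^2-q^2)$. The factors $c_r^2$ and $d_r^2$ are bounded below on the accessible set $\varepsilon_r(p)\le\Lambda$. On this set, therefore, $\Gamma(r,p)\ge p/C$ and $D(r,p)\ge p^3/C$.

On the lower branch $U\le\alpha p^2$. On the upper branch $D$ is continuous and positive everywhere, including at $p=0$ by (32). Hence $D\ge U^{3/2}/C$ on both branches. By Jensen's inequality, the mean $\bar U$ in the jump process satisfies $d\bar U/d\tau\le-\bar U^{3/2}/C$, so that

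$$
\bar U(\tau)\le C/\tau^2.\tag{33}
$$

Given a Fermi momentum $k_F>0$, the probability of being anywhere other than on the lower branch with $p<k_F$ is at most $\bar U/\min(2,\alpha\beta k_F^2)$. The interference term in (30) decays exponentially, since $\Gamma(+,P)>0$. Taking the narrow-resonance limit first and then $\tau\to\infty$, we find the fractions of slow atoms and slow molecules for every initial momentum:

$$
n_f^{\rm slow}\to\frac12\Big(1+\frac{\nu}{\sqrt{\nu^2+4}}\Big),\qquad n_m^{\rm slow}\to\frac12\Big(1-\frac{\nu}{\sqrt{\nu^2+4}}\Big).\tag{34}
$$

These add up to 1, so all fermions become slow again. In the same limit, Ref. [1] gives $c_-^4$ and $c_-^2d_-^2$ in place of $c_-^2$ and $d_-^2$. Those values count only the fermions that started at rest and never emitted a boson.

For $P\ne0$ even the lower branch decays, because $\Gamma(-,P)\ge P/C$. The amplitudes (29) then tend to zero, and the final slow population consists entirely of fermions that have emitted bosons.

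### C. Relation to experiments on $^{40}$K-$^{87}$Rb mixtures

For this mixture $\alpha\simeq87/127$ and $\kappa\simeq0.531$. Equations (32) and (34) give the following narrow-resonance values.

| Detuning $\nu$ | $-2.5$ | $0$ | $2.5$ |
|---|---|---|---|
| Damping rate relative to Ref. [1] | 0.25 | 0.59 | 0.90 |
| Final fraction of slow atoms, Eq. (34) | 0.11 | 0.50 | 0.89 |
| The same fraction in Ref. [1] | 0.012 | 0.25 | 0.79 |

The result applies when the parameter (2) is small. At $n_b=10^{14}\,\mathrm{cm}^{-3}$, a resonance with $R^*=1\,\mu$m has $2\pi^2\lambda^2\simeq0.17$. The two resonances used as examples in Ref. [1] have values of about 1.7 and 14, and are not covered. We have proved convergence but have not bounded its rate.

As in Ref. [1], the model omits Pauli blocking and the repulsion between bosons. Both should affect the last stage of the cooling, once the fermion reaches the Fermi surface or the speed of sound. We also make no statement about $t\to\infty$ at fixed $\lambda$, where the orthogonality catastrophe of the ideal gas is expected to appear [7,19].

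## IV. Conclusions

We have solved the quench of a mobile fermion in an ideal condensate in the limit of a narrow, zero-range Feshbach resonance, without restricting the number of dissociations. The exact dynamics reduces to one damped atom-molecule coherence and a classical cascade on the two dressed branches. The damping rate is smaller than in the one-boson theory by the factor $(1+1/\kappa e_+^2)^{-1/2}$, and it interpolates between two-body decay and three-body recombination. The cascade removes the excess energy at least as fast as $\tau^{-2}$ and brings every fermion back into the Fermi sphere.
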